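\documentclass[aps,pre,onecolumn,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Freezing on heating: the lifetime of the stochastic tourist walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A walker hops among Poisson points in $d$ dimensions, choosing one of its $n$
nearest neighbors with weight $\exp(-D^d/T)$, until it falls into a sink. For
$d=1$, Risau-Gusman, Martinez and Kinouchi found a glass transition at $T=1/2$,
where the mean time spent in one 2-cycle diverges. We study the tail exponent of
the whole lifetime, to which every kind of trap contributes. For $d=1$ and $n=2$
it is exactly $2T$. For large $n$, one-way links create a second glassy phase, at
\emph{high} temperature. When $T>1$ the exponent is $[(1+1/T)/2]^{n/2}$ up to
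powers of $n$. When $T<1$ it tends to the smaller of $2T$ and the root of an
explicit equation. For all $d\ge2$ and $n\ge2$, the mean lifetime is already
infinite strictly above the glass temperature of the 2-cycles.
\end{abstract}

\keywords{random walks, trap model, tourist walk, glass transition,
nearest-neighbor graphs}

\maketitle

\section{Introduction}

A walker that always moves to the nearest of a set of random points ends in a
2-cycle, formed by a \emph{couple} of mutual nearest neighbors \cite{lima}.
Risau-Gusman, Martinez and Kinouchi \cite{rmk} added a temperature $T=1/\beta$
and allowed hops to the $n$ nearest neighbors. They showed that, on the line, the
mean residence time in a couple diverges at $T=1/2$ for every finite $n$, as in
Bouchaud's trap model \cite{bouchaud}. For the cost $D^d$ in dimension $d$ they
argued that the transition is at $\beta=A_d$, the volume of the unit ball. The
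same value was obtained for single-site traps in Ref.~\cite{mkr}. The
high-temperature side was understood as a regime of normal diffusion, which ends
when the walker enters a closed set of sites, or \emph{sink}.

That picture assumes that couples are the deepest traps. For finite $n$, however,
some links run in one direction only, and detailed balance fails. The rigorous
theory of one-dimensional Mott hopping, which is subdiffusive for $\beta\ge1$
\cite{cf,cfj}, concerns the reversible, fully connected walk and does not see
this effect.

The closest work on finite connectivity is by Basdevant, Coupier, Gou\'er\'e and
Th\'eret \cite{bcgt}. Their walker chooses a neighbor by its rank, which includes
the present model at $T=\infty$. They prove that its range has an exponential
tail. For a rule that prefers the second neighbor to the first, they also give a
power-law lower bound, with an unspecified exponent, on the tail of the time
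needed to explore the range.

Here we follow the walker until it is absorbed and compute the tail exponent of
its lifetime. On the line, the 2-cycle prediction turns out to be exact for $n=2$
and wrong at high temperature for large $n$. In higher dimensions it is wrong for
every $n\ge2$. The one-way links add up to a random potential, and heating makes
this potential rougher. The notion of a potential, and the use of a moment
equation to find a tail exponent, come from random walks in random environments
\cite{kks,sinai}; Ref.~\cite{bg} treats bounded jumps. In our model the
environment is correlated and not elliptic, and it must be controlled to accuracy
$2^{-n}$ per site. We therefore construct the potential directly from spanning
trees.

Section~\ref{sec:model} defines the model and states the results.
Section~\ref{sec:top} describes the network on the line, and Sec.~\ref{sec:pot}
the potential. The one-dimensional phase diagram is derived in
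Sec.~\ref{sec:glass}, and higher dimensions are treated in Sec.~\ref{sec:high}.
Section~\ref{sec:conc} concludes. Three technical estimates are proved in the
appendices.

\section{Description of the model and results}
\label{sec:model}

The sites form a Poisson process of unit density in $\mathbb R^d$, with an extra
site at the origin, where the walk starts. Each site sends a link to each of its
$n\ge2$ nearest neighbors. With $D_{ij}$ the distance, put
$c_{ij}=\exp(-\beta D_{ij}^d)$ if $i\to j$ is a link and $c_{ij}=0$ otherwise.
The walker hops from $i$ to $j$ with probability $c_{ij}/Z_i$, where
$Z_i=\sum_jc_{ij}$.

A sink is a minimal nonempty finite set with no outgoing link. The
\emph{lifetime} $\T$ is the number of steps taken before the walker is in a sink.
Averages $\av{\cdot}$ and probabilities $P$ refer to both the sites and the walk.
We study
\begin{equation}
\kappa_n(\beta)=\sup\{s\ge0:\av{\T^s}<\infty\}
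=\liminf_{t\to\infty}\frac{-\ln P(\T>t)}{\ln t}.
\end{equation}
The mean lifetime is infinite if $\kappa_n<1$ and finite if $\kappa_n>1$. The
2-cycle picture predicts $\kappa_n=A_d/\beta$, with $A_1=2$.

Let $(a_i)$, $(b_j)$ and $(f_j)$ be independent Poisson sequences on the
half-line, with densities $2$, $1$ and $2$, and let $a_0=b_0=f_0=0$. Define
\begin{equation}
\label{eq:psi}
\rho(y)=\frac{\sum_{i,j\ge0}e^{-\beta(a_i+b_j)}\,\one\{2a_i+b_j+f_j<y\}}
{\sum_{i,j\ge0}e^{-\beta(a_i+b_j)}},\qquad
\psi_\beta(s)=\int_0^\infty dy\,e^{y}\av{\rho(y)^s+\rho(y)^{-s}-2}.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} {\itshape Let $d=1$.

(a) For every $n$, $\av{\T^s}=\infty$ when $s\beta\ge2$. The equality
$\kappa_n(\beta)=2/\beta$ holds for all $\beta$ if $n=2$, and for all
sufficiently large $\beta$ if $n>2$.

(b) If $0\le\beta<1$, there is $C=C(\beta)$ such that for large $n$
\begin{equation}
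n^{-C}\left(\frac{1+\beta}{2}\right)^{n/2}\le\kappa_n(\beta)\le
n^{C}\left(\frac{1+\beta}{2}\right)^{n/2}.
\end{equation}

(c) $\kappa_n(1)\to0$ as $n\to\infty$. If $\beta>1$, the equation
$\psi_\beta(s)=2$ has a unique positive root $\sigma(\beta)$, and
\begin{equation}
\lim_{n\to\infty}\kappa_n(\beta)=\min\{2/\beta,\ \sigma(\beta)\}.
\end{equation}
The function $\sigma$ is continuous and increases strictly from $0$ to $\infty$
on $(1,\infty)$.}

\medskip\noindent\textbf{Theorem 2.} {\itshape Let $d\ge2$, $n\ge2$ and
$\beta>0$. Let $p_d$ be the fraction of a unit ball not covered by a second unit
ball whose center is at distance $1$ from its own. Then
\begin{equation}
\label{eq:thm2}
\kappa_n(\beta)\le\frac{p_d}{1-n^{-d}}\,\frac{A_d}{\beta}<\frac{A_d}{\beta}.
\end{equation}}

Until Sec.~\ref{sec:high}, and in the appendices, $d=1$. We write $X\lesssim Y$
if $X\le n^CY$ for large $n$, where $C$ may depend on $\beta$ and on other fixed
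parameters. We also fix
\begin{equation}
r=n^4,\qquad w=\sqrt n,\qquad \ell=\lceil e^{n^{1/3}}\rceil,\qquad
\theta=\min(\beta,1),\qquad q=1/(1+\theta).
\end{equation}
Statements that involve these scales are meant for large $n$.

\section{Topology of the network}
\label{sec:top}

\subsection{Links, walls and classes}

Label the positions $x_i$ in increasing order, with $x_0=0$. The gaps
$g_k=x_{k+1}-x_k$ are independent unit exponentials. For $0<j-i\le n$,
\begin{equation}
\label{eq:link}
i\to j\text{ is a link}\iff x_j-x_i<x_i-x_{j-n-1}.
\end{equation}
Here and below, every statement has a mirror image, which we use without comment.

By Eq.~(\ref{eq:link}), a link $i\to j$ implies the links $i'\to j'$ for all
$i\le i'<j'\le j$. Hence
\begin{equation}
\label{eq:mult}
c_{ij}\le c_{ik}c_{kj}\quad(i<k<j),\qquad c_{ij}\le1,\qquad Z_i\le n.
\end{equation}
If $h\ge0$ satisfies $\sum_jc_{kj}h(j)\le Z_kh(k)$, it follows that
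\begin{equation}
\label{eq:land}
\sum_{j>k}c_{ij}h(j)\le n\,c_{ik}h(k)\qquad(i<k).
\end{equation}
Thus a jump that reaches or passes $k$ lands on $k$ with probability at least
$1/(n+1)$. The same holds for a walk conditioned through a hitting probability
$h$. We call this the \emph{landing property}.

Gap $k$ is a \emph{right wall} if no link crosses it to the right, that is, if
$g_k>g_{k-1}+\dots+g_{k-n}$. This has probability $2^{-n}$. Left walls are
defined symmetrically. The intervals between consecutive walls are the strongly
connected components of the network, and we call them \emph{classes}. A class is
a sink exactly when it has a left wall on its left and a right wall on its right.

\subsection{Defects}

A pair $i\le k<j$ with $j-i\le n$ \emph{spans} gap $k$, with excess length
$U=x_j-x_i-g_k$. It is \emph{defective} if it is not linked in both directions.
Put
\begin{equation}
\delta_k=\sum_{\text{defective pairs spanning }k}e^{-\beta U},
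\qquad\text{so that}\qquad 1+\delta_k\le n^2.
\end{equation}
The link $i\to j$ is missing when $g_k+U>S$, where $S=x_i-x_{j-n-1}$. The
variables $U$ and $S$ are sums of $h-1$ and $n+1-h$ distinct gaps, with $h=j-i$.
Since $P(g_k>y)\le e^{-\theta y}$ for all real $y$,
\begin{equation}
\label{eq:pair}
\av{e^{-2\beta U};\,g_k+U>S}\le(1+2\beta-\theta)^{-(h-1)}(1+\theta)^{-(n+1-h)}
\le q^n.
\end{equation}
Let $\delta'_k$ be the part of $\delta_k$ that comes from pairs with $U>w$. For
these pairs, if $\beta>1$, we have
$e^{-2\beta U}\le e^{-(\beta-1)w}e^{-2U}$. Therefore
\begin{equation}
\label{eq:delta}
\av{\delta_k^2}\lesssim q^n,\qquad \delta'_k\le n^2e^{-\beta w},\qquad
\av{\delta_k'^2}\lesssim e^{-(\beta-1)w}2^{-n}\quad(\beta>1).
\end{equation}

Say that $(k,+)$ is a \emph{mark} if some pair spanning $k$ with $U\le w$ lacks
its rightward link. Define $(k,-)$ with leftward links. Walls are marks. By
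Eq.~(\ref{eq:pair}) at $\beta=1$, a mark has probability
$\lesssim e^{2w}2^{-n}$.

A \emph{block} is an interval $B$ of at most $\ell$ gaps. It is \emph{regular} if
there is at most one mark within distance $2r$ of it, and the marked gap, if any,
is longer than $n/10$. We claim that
\begin{equation}
\label{eq:reg}
P(B\text{ is not regular})\le2.1^{-n}.
\end{equation}

The probability that some $n/\sqrt{\ln n}$ consecutive gaps near $B$ add up to
less than $w$ is superexponentially small. Outside this event, a mark at $k$
implies that $g_k+w$ exceeds the sum of a fixed set of $n-o(n)$ gaps on the
corresponding side of $k$.

For two marks, add the two inequalities and apply the exponential Markov
inequality with parameter $t$. If the marked gaps differ, take $t=3/4$. Since
$(1+t)^2\ge1+2t$, the bound is $2.5^{-n+o(n)}$, however the two sets overlap. If
the marked gap is the same, the sets are disjoint, and $t=0.45$ gives
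$2.1025^{-n+o(n)}$. Finally, $n-o(n)$ gaps add up to less than $n/10+w$ with
probability at most $(e^{1/2}/6)^{n+o(n)}$. A union bound over $e^{o(n)}$
positions proves Eq.~(\ref{eq:reg}).

In particular, two walls rarely occur together, and
\begin{equation}
\label{eq:walls}
P(B\text{ contains a wall})=(2+o(1))\,|B|\,2^{-n}.
\end{equation}

\section{Statistics of the potential}
\label{sec:pot}

\subsection{Spanning trees}

A \emph{segment} $I$ is an interval of sites contained in one class. The
continuous-time chain with rates $c_{ij}$, $i,j\in I$, is irreducible. By the
Markov chain tree theorem \cite{fw}, it has the stationary measure
\begin{equation}
m_u=\sum_{\text{spanning trees of $I$ directed to }u}\ \ \prod_{i\to j\text{ in the tree}}c_{ij}.
\end{equation}

Let $O$ be a set of non-adjacent linked pairs in $I$ that contains all one-way
links. Trees that avoid $O$ have a total weight $M_O$ that does not depend on the
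root. We write $M$ for $M_O$ when $O$ consists of the one-way links alone.

Given any tree, remove its $O$-links one at a time. Removing $\{i,j\}$ splits the
tree in two, and some gap $k$ spanned by $\{i,j\}$ has its ends in different
parts. Insert $\{k,k+1\}$ instead. Different links receive different gaps, and
each exchange divides the weight by $e^{-\beta U}$. The original tree is
determined by the final one and the list of exchanges. Hence
\begin{equation}
\label{eq:tree}
1\le\frac{m_u}{M_O}\le\prod_{k}(1+\delta^O_k),\qquad
\delta^O_k=\sum_{\text{pairs of $O$ spanning }k}e^{-\beta U},
\end{equation}
where $k$ runs over the gaps of $I$. In particular,
$|\ln(m_u/m_v)|\le\sum_k\delta_k$.

The stationary fluxes across gap $k$ balance. With Eq.~(\ref{eq:mult}) and
$\sum_{i<k}m_ic_{ik}\le nm_k$, this gives
\begin{equation}
\label{eq:step}
m_{k+1}e^{-\beta g_k}\le\sum_{i\le k<j}m_ic_{ij}
\le\Big(m_k+\sum_{i<k}m_ic_{ik}\Big)\sum_{j>k}c_{kj}\le2n^2m_ke^{-\beta g_k}.
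\end{equation}

\subsection{A local potential}

Appendix~\ref{app:loc} proves the following \emph{locality property}: replacing
$I$ by $I\cap[k-r,k+1+r]$ changes $\ln(m_k/m_{k+1})$ by at most $e^{-n}$.

If gap $k$ is not a wall, let $\xi_k=\ln(m_k/m_{k+1})$, computed on the
intersection of its class with $[k-r,k+1+r]$. For a wall let $\xi_k=0$. Then
$\xi_k$ depends only on gaps within distance $2r$, it changes sign under
reflection, and $|\xi_k|\le\ln(2n^2)$. The potential difference across a block is
\begin{equation}
V_B=\sum_{k\in B}\xi_k.
\end{equation}
If $B$ has no wall and has end sites $u<v$, then
$V_B=\ln(m_u/m_v)+O(\ell e^{-n})$. Here $m$ is computed on the part of the class
within distance $r$ of $B$.

The $\xi_k$ are centered and finitely dependent, so Eqs.~(\ref{eq:delta}) and
(\ref{eq:tree}) give
\begin{equation}
\label{eq:var}
\av{V_B^2}\lesssim|B|\,q^n.
\end{equation}
The quantity to be compared with the density of walls is
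\begin{equation}
\Gamma_n(s)=\frac{2^n}{\ell}\av{\cosh(sV_B)-1;\ \text{no wall in }B},
\qquad|B|=\ell.
\end{equation}

\subsection{High temperature}

Let $0\le\beta<1$, so that $2q>1$. Appendix~\ref{app:var} shows that
Eq.~(\ref{eq:var}) is sharp: $\av{V_B^2}\gtrsim\ell q^n$ for $|B|=\ell$. Blocks
with a wall contribute only $2^{-n+o(n)}$ to this average.

If $s\lesssim(2q)^{-n/2}$, then $sV_B=o(1)$ uniformly. Therefore
\begin{equation}
\label{eq:Ghigh}
s^2(2q)^n\lesssim\Gamma_n(s)\lesssim s^2(2q)^n,
\end{equation}
where the implied powers of $n$ depend only on $\beta$.

\subsection{Low temperature}

Let $\beta\ge1$ and fix $s>0$. Appendix~\ref{app:exp} shows that
$\av{e^{p|V_B|};\text{no wall in }B}$ is bounded in $n$ for each fixed $p$. By
H\"older's inequality and Eq.~(\ref{eq:reg}), irregular blocks contribute
$o(2^{-n})$ to all the averages below.

Let $\rho_k^+$ be the fraction of the weight $\sum e^{-\beta U}$ of all pairs
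spanning $k$ that is carried by rightward links. Define $\rho_k^-$ with leftward
links. If $\rho_k^\pm>0$, then $1\le1/\rho^\pm_k\le1+\delta_k$. If $(k,\pm)$ is
not a mark, $\delta_k$ may be replaced here by $\delta_k'$.

Consider a regular block without walls, and the segment $I$ used to compute
$m_u/m_v$. If $I$ contains no marked gap, then $|\ln(m_u/m_v)|\le\sum_a\delta'_a$.

If gap $k$ of $I$ is marked, let $O$ consist of the one-way links and all
non-adjacent linked pairs that span $k$. Call a tree \emph{simple} if it has
exactly one link across $k$ and no other $O$-link. The simple trees have total
weight $M_Oe^{\beta g_k}\sum_{i\le k<j}c_{ji}$ when the root is to the left of
the gap, and $M_Oe^{\beta g_k}\sum_{i\le k<j}c_{ij}$ when it is to the right.
Both weights are at least $M_O$.

For any other tree, some exchange uses a gap $a\ne k$. These trees therefore
weigh at most $M_On^2[\prod_{a\ne k}(1+\delta_a^O)-1]$. Moreover
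$\delta_a^O\le\delta'_a+n^2e^{-\beta n/10}\one\{|a-k|<n\}$. It follows that
\begin{equation}
\label{eq:single}
V_B=\begin{cases}\ln(\rho_k^-/\rho_k^+)+R&\text{if gap $k\in B$ is marked},\\
R&\text{otherwise},\end{cases}
\qquad|R|\lesssim\epsilon_B,
\end{equation}
where
\[
\epsilon_B=\sum_a\delta'_a+e^{-\beta n/10}\one\{\text{there is a mark}\}+\ell e^{-n},
\]
and the sum and the indicator refer to gaps within distance $2r$ of $B$. For some
$c>0$ we have $\epsilon_B\le e^{-cw}$, and thus $|V_B|\le2\ln n+1$. For $\beta>1$,
Eq.~(\ref{eq:delta}) also gives $\av{\epsilon_B^2}\le e^{-cw}2^{-n}$.

Put $\phi(\rho)=\rho^s+\rho^{-s}-2$ for $\rho>0$, and $\phi(0)=0$. On every
regular block, Eq.~(\ref{eq:single}) gives
\[
\Big|\phi(e^{V_B})^{1/2}\,\one\{\text{no wall in }B\}
-\Big(\sum_{k\in B}[\phi(\rho^+_k)+\phi(\rho_k^-)]\Big)^{1/2}\Big|
\lesssim\epsilon_B.
\]
For $\beta>1$, the triangle inequality in $L^2$ then yields
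\begin{equation}
\label{eq:G1}
\Gamma_n(s)^{1/2}=\big(2^n\av{\phi(\rho_0^+)}\big)^{1/2}+o(1).
\end{equation}
For $\beta=1$ we keep only marks with $\rho_k^\pm<1-\eta$, for a fixed $\eta>0$.
Since $\epsilon_B\to0$ uniformly,
\begin{equation}
\label{eq:G2}
\Gamma_n(s)\ge(1-o(1))\,2^n\av{\phi(\rho_0^+);\rho_0^+<1-\eta}-o(1).
\end{equation}

To evaluate these averages, put $S=x_0-x_{-n}$ and $y=S-g_0$. Then $\rho_0^+>0$
exactly when $y>0$. Put also
\[
a_i=x_0-x_{-i},\qquad b_j=x_{1+j}-x_1,\qquad f_j=x_{j-n}-x_{-n}.
\]
By Eq.~(\ref{eq:link}), for $i+j<n$ the link $-i\to1+j$ is present exactly when
$2a_i+b_j+f_j<y$.

Now change variable from $g_0$ to $y$, so that
$e^{-g_0}dg_0=e^{y}e^{-S}\one\{y<S\}dy$. The factor $e^{-S}$ equals $2^{-n}$
times the density that gives rate $2$ to the $n$ gaps in $S$. Denoting the new
average by $\av{\cdot}'$, we obtain
\begin{equation}
\label{eq:tilt}
2^n\av{\phi(\rho_0^+)}=\int_0^\infty dy\,e^y\av{\phi(\rho_0^+);\,y<S}'.
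\end{equation}
The sequences $a$ and $f$ start from opposite ends of these $n$ gaps, so they
become independent as $n\to\infty$. For each $y$, $\rho_0^+$ therefore converges
in law to the variable $\rho(y)$ of Eq.~(\ref{eq:psi}).

For $\beta>1$ we may pass to the limit under the integral. Indeed,
$\phi(\rho_0^+)\le C(\delta^2+\delta^{\max(2,s)})$, where
$\delta=\sum_{i+j<n}e^{-\beta(a_i+b_j)}\one\{2a_i+b_j+f_j>y\}$. For $p\ge2$ and
$\gamma$ slightly larger than $1$, the $p$th moment of the $(i,j)$ term is at
most
\[
\av{e^{-2\beta(a_i+b_j)+\gamma(2a_i+b_j+f_j-y)}}'
=e^{-\gamma y}\,(1+\beta-\gamma)^{-i}
\left[\frac{2}{(1+2\beta-\gamma)(2-\gamma)}\right]^{j}.
\]
This decays geometrically in $i$ and $j$. Hence
$\av{\delta^p}'\le C_pe^{-\gamma y}$ uniformly in $n$, which gives both uniform
integrability and domination in $y$. The same bound shows that $\psi_\beta(s)$ is
finite and jointly continuous for $\beta>1$.

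For a lower bound, note that all pairs with $a_i>y/2$ are excluded from the
numerator of $\rho(y)$. With probability bounded below uniformly in $y$, some
$a_i$ lies in $(y/2,y/2+1)$ and $\sum_ie^{-\beta a_i}$ is at most a constant. For
$1\le\beta\le2$ this gives $\av{\phi(\rho(y))}\ge cs^2e^{-\beta y}$. So
$\psi_\beta(s)\ge cs^2/(\beta-1)$, and $\psi_1(s)=\infty$.

Equations~(\ref{eq:G1})--(\ref{eq:tilt}), with Fatou's lemma and $\eta\to0$ when
$\beta=1$, now give
\begin{equation}
\label{eq:Glow}
\lim_{n\to\infty}\Gamma_n(s)=\psi_\beta(s)\qquad(\beta\ge1).
\end{equation}

The function $\psi_\beta(s)$ increases strictly from $0$ to $\infty$ with $s$.
Also, $\rho(y)$ is the probability of a decreasing set of pairs $(i,j)$ under a
product Gibbs measure, and that measure moves toward smaller indices as $\beta$
grows. Thus $\rho(y)$ increases strictly to $1$, and $\psi_\beta(s)$ decreases
strictly to $0$, as $\beta\to\infty$. This proves the properties of $\sigma$
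stated in Theorem~1(c).

\section{Glass transitions}
\label{sec:glass}

\subsection{The 2-cycle bound}

The mechanism of Ref.~\cite{rmk} bounds the lifetime from below, provided the
couple lies outside a sink. Let $G>1$, and suppose that $g_0<1$, $g_1=G$,
$g_{-1}>G$ and $g_2+\dots+g_{n+1}<1$. Gap $1$ is then a left wall and not a right
wall, so the couple $\{0,1\}$ is transient. The walker leaves it with probability
at most $ne^{-\beta(G-1)}$ per step. Hence
$\av{\T^s}\ge c\int_1^\infty dG\,e^{(s\beta-2)G}$, which diverges for
$s\beta\ge2$.

\subsection{An upper bound for the lifetime}

Consider a transient class whose last site $b$ links to $b+1$, and let $m$ be its
stationary measure. Ignoring the other exits can only prolong the stay.

In continuous time, a round trip $k\to k+1\to k$ spends a mean time at most
$m_y/(m_ke^{-\beta g_k})$ at a site $y$, because such round trips occur at a rate
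at least $m_ke^{-\beta g_k}$ when $m$ is normalized. Starting from $b$, the mean
time at $y$ before the exit is $m_y/(m_be^{-\beta g_b})$. Since $Z_y\le n$, the
mean number of steps taken from $y$ is at most
\begin{equation}
n\sum_{k=y}^b\Theta_{yk},\qquad\Theta_{yk}=\frac{m_y}{m_k}\,e^{\beta g_k}.
\end{equation}
Set $\Theta_{yk}=0$ unless $y\le k$ lie in one class and $k\to k+1$ is a link.

The walker is confined between the first left wall on its left and the first
right wall on its right. The number $L$ of sites between them has an exponential
tail. Let $\Theta$ be the maximum of the $\Theta_{yk}$, and of their mirror
images, over that region.

For fixed sites, the mean lifetime from any starting point in the region is at
most $nL^2\Theta$. By the Markov property, the $s$th moment is then at most
$C_s(1+nL^2\Theta)^s$. Bounding the maximum by a sum and using H\"older's
inequality, we obtain
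\begin{equation}
\label{eq:crit}
\sup_{y,k}\av{\Theta_{yk}^s}<\infty\quad\Longrightarrow\quad\kappa_n\ge s.
\end{equation}
The last gap contributes the factor
\begin{equation}
\label{eq:lastgap}
\av{e^{s\beta g_k};\,g_k<g_{k-1}+\dots+g_{k-n}},
\end{equation}
which is finite whenever $s\beta<2$.

For $n=2$, only the two end sites of a class can send one-way links within it.
Equation~(\ref{eq:tree}) gives $m_y/m_k\le16$, so $\kappa_2=2/\beta$.

For general $n$, Eq.~(\ref{eq:step}) gives $m_y/m_k\le(2n^2)^{k-y}$. The
probability that $y$ and $k$ lie in one class decays exponentially in $k-y$, at a
rate that depends only on $n$. So Eq.~(\ref{eq:crit}) applies when $s\beta<2$ and
$s<s_0(n)$, for some $s_0(n)>0$. This completes the proof of Theorem~1(a).

\subsection{Transfer operator}

Let $n$ be large. Take $s$ fixed if $\beta\ge1$, and $s\lesssim(2q)^{-n/2}$ if
$\beta<1$. Put $Y_B=e^{sV_B}\one\{\text{no wall in }B\}$.

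We have $e^{s|V_B|}\lesssim1$ always if $\beta<1$, and on regular blocks without
walls if $\beta\ge1$. Let $B'$ be $B$ without its last $4r$ gaps, and note that
$Y_B=Y_{B'}Y_{B\setminus B'}$. Equations~(\ref{eq:walls}) and (\ref{eq:var}) give
\begin{equation}
\label{eq:L2}
\av{(Y_{B'}-1)^2}\lesssim\ell\,2^{-n},\qquad\av{(Y_B-Y_{B'})^2}\lesssim2^{-n}.
\end{equation}
For $|B|=\ell$, reflection symmetry gives
\begin{equation}
\av{Y_B}=1+\ell\,2^{-n}[\Gamma_n(s)-2+o(1)].
\end{equation}

Let $\omega_t$ be the vector of gaps with indices in $[t\ell,(t+1)\ell)$, and let
$B_t=[t\ell+2r,(t+1)\ell+2r)$. The $\omega_t$ are independent. We can write
$Y_{B_t}=F(\omega_t,\omega_{t+1})$ and $Y_{B_t'}=F_0(\omega_t)$.

Let $K$ be the integral operator with kernel $F$ on the $L^2$ space of
$\omega_0$. It is the sum of a rank-one operator with kernel $F_0$ and an
operator $Q$ with $\|Q\|^2\lesssim2^{-n}$. By Eq.~(\ref{eq:L2}), $K$ is within
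$o(1)$ in norm of the projection on constants.

Perturbation theory \cite{kato} shows that $K$ has a simple eigenvalue $\lambda$
near $1$, and that the rest of its spectrum is near $0$. The right and left
eigenfunctions can be taken within $o(1)$ of $1$. They are nonnegative because
$F$ is.

Normalize the right eigenfunction by $\av{\chi}=1$. Then $\lambda\chi=F_0+Q\chi$,
so $\|\chi-1\|^2\lesssim\ell2^{-n}$. Averaging this equation gives
$\lambda=\av F+\av{Q(\chi-1)}$. The last term is $\lesssim\sqrt\ell\,2^{-n}$, and
$\ell$ grows faster than any power of $n$. Therefore
\begin{equation}
\label{eq:lambda}
\lambda=1+\ell\,2^{-n}[\Gamma_n(s)-2+o(1)].
\end{equation}

\subsection{Phase diagram}

\emph{Suppose that $\limsup\Gamma_n(s)<2$ and $s\beta<2$.} By stationarity, align
the blocks so that the first starts at $y$. Let $N$ be the number of blocks
between $y$ and $k$, omitting the last two so that the factor in
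Eq.~(\ref{eq:lastgap}) is independent of them. By locality and
Eq.~(\ref{eq:step}),
\[
\av{\Theta_{yk}^s}\le C_n\big(\lambda\,e^{s\ell e^{-n}}\big)^N.
\]
The bracket is less than $1$ for large $n$. Equation~(\ref{eq:crit}) gives
$\kappa_n\ge s$.

\emph{Suppose instead that $\liminf\Gamma_n(s)>2$.} Start the walker at $y=2r$,
which does not change the law of $\T$, and let $z=N\ell+2r$. We impose three
conditions.
\begin{enumerate}
\item The blocks $B_0,\dots,B_{N-1}$ contain no wall.
\item No wall condition that involves only gaps of $\omega_0$ holds, and $g_{-1}$
exceeds the sum of those gaps.
\item No wall condition that involves only gaps of $\omega_N$ holds, and each of
the next $n$ gaps is less than a third of its predecessor.
\end{enumerate}
The class of $y$ then contains $[0,z]$ and is closed on the left. The first wall
on its right is not a right wall, so the class is transient.

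To leave the class, the walker must first reach or pass $z-n$. In a recurrent
chain, the probability of visiting a site before returning to the start is at
most the ratio of their stationary probabilities. By the landing property, an
excursion from $y$ therefore gets this far with probability at most
\[
(n+1)\,\frac{n\,m_{z-n}}{e^{-\beta g_y}m_y}\le C_n\,e^{\beta g_y}\frac{m_z}{m_y}.
\]
The number of visits to $y$ dominates the corresponding geometric variable. Hence
\begin{equation}
\av{\T^s}\ge c_n\,e^{-sN\ell e^{-n}}\av{b_-\,K^Nb_+}.
\end{equation}
Here $b_-(\omega_0)$ is $e^{-s\beta g_y}$ times the conditional probability of
condition~2, and $b_+(\omega_N)$ is the conditional probability of condition~3.

Both $b_\pm$ are positive outside a set of probability $O(\ell2^{-n})$. They
therefore have positive overlap with the leading eigenfunctions, and
$\av{b_-K^Nb_+}\ge c_n\lambda^N$ for large $N$. Letting $N\to\infty$ and using
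Eq.~(\ref{eq:lambda}) gives $\av{\T^s}=\infty$.

For $\beta<1$, apply the two statements with $s=n^{\mp C}(2q)^{-n/2}$ and
Eq.~(\ref{eq:Ghigh}). This proves Theorem~1(b). For $\beta\ge1$, apply them with
Eq.~(\ref{eq:Glow}) and the 2-cycle bound. This proves Theorem~1(c).

The limiting exponent is thus not monotone in the temperature. It equals $2T$ at
low $T$, reaches a maximum where $\sigma(1/T)=2T$, falls to zero at $T=1$, and
stays there. Let $\beta_*>1$ be the solution of $\psi_{\beta_*}(1)=2$. For fixed
$\beta$ and large $n$, the mean lifetime is infinite if $\beta<\beta_*$ or
$\beta\ge2$, and finite if $\beta_*<\beta<2$.

\section{Generalization to higher dimensions}
\label{sec:high}

When $d\ge2$, a failed attempt to cross a barrier can carry the walker around the
earlier barriers, back to the start. Several barriers then act in series while
sharing their empty space. To prove Theorem~2 we build such a trap in a
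coordinate plane.

Fix a small $\varepsilon>0$, then a large integer $k$, and then a very small
$\eta$ with $1/\eta$ an integer. The template has three parts.
\begin{enumerate}
\item \emph{A spine.} Points $P_0,\dots,P_{k+1}$ lie in this order on the
horizontal axis, with strictly decreasing spacings in $(1-\varepsilon,1)$. The
point $P_{k+1}$ is replaced by a cluster of $n+1$ points of diameter less than
$\eta$.
\item \emph{A return path.} It starts above $P_{k+1}$ and runs to the left at
height $1$ with spacing $\eta$. A bounded distance beyond $P_0$, it descends to
the axis and turns right, still with spacing $\eta$. The spacing then grows, by
factors at most $3/2$, until the path ends with the step $P_0P_1$.
\item \emph{Ladders.} Above each of $P_1,\dots,P_k$, $n-1$ points divide the unit
height into $n$ strictly decreasing steps, each within $\varepsilon$ of $1/n$.
\end{enumerate}

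The links have the following properties.
\begin{itemize}
\item Each point of the return path has its successor among its two nearest
neighbors. For the growing part this holds because $2/3+4/9>1$.
\item Points of the return path link only to that path, to $P_1$, or to the first
ladder.
\item For $1\le i\le k$, the $n$ neighbors of $P_i$ are its own ladder points and
$P_{i+1}$.
\item A ladder point at height $h$ has all its neighbors within distance
$1-h+n\eta$. They belong to its own ladder, its base or the return path.
\item The nearest neighbor of $P_i$, and of each ladder point, is the next point
upward.
\end{itemize}
Every point thus has a directed path to the final cluster, which is the only
sink in the template.

Scale the template by a factor $G\to\infty$, with the origin on the return path.
Require exactly one site within distance $1$ of each template point, and no other
site in slightly enlarged versions of their neighbor balls. The properties above
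rest on strict inequalities, so they persist.

Before scaling, these balls lie in the union of the balls of radius
$1+\varepsilon$ around $P_1,\dots,P_k$, a tube of radius $O(\eta)$ around the
return path, and a region of bounded volume. Each successive ball on the spine
adds at most a fraction $p_d$ of its volume. The configuration therefore has
probability at least
\begin{equation}
\label{eq:cost}
c\,\exp\{-G^d[\,k(A_dp_d+O(\varepsilon))+O(1)\,]\},
\end{equation}
where the $O(1)$ term does not depend on $k$.

From $P_i$, the walker climbs straight to the return path with probability at
least $n^{-n}$. It therefore reaches $P_{i+1}$ before the return path with
probability at most
\[
p=n^n\exp\{-\beta G^d[(1-\varepsilon)^d-(1/n+\varepsilon)^d]+O(G^{d-1})\}.
\]
To be absorbed, it must succeed at $P_2,\dots,P_k$ with no failure in between. So
$\T$ dominates a geometric variable of mean $p^{-(k-1)}$.

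Multiply $p^{-s(k-1)}$ by the probability in Eq.~(\ref{eq:cost}). If
$s\beta(1-n^{-d})>A_dp_d$, the product diverges as $G\to\infty$, provided
$\varepsilon$ is small and $k$ is large. This gives the first inequality in
Eq.~(\ref{eq:thm2}).

For the second, note that when $d\ge2$ the intersection of the two unit balls
strictly contains a ball of radius $1/2$. Hence $p_d<1-2^{-d}\le1-n^{-d}$.

In the plane $p_2=1/3+\sqrt3/(2\pi)$. The mean lifetime is then infinite for
$\beta>0.82\,\pi$ whatever $n$ is, and for $\beta>0.61\,\pi$ when $n$ is large.
The 2-cycle threshold is $\pi$.

\section{Conclusion}
\label{sec:conc}

The divergence found in Ref.~\cite{rmk} is the only glass transition of the
lifetime when $d=1$ and $n=2$. For large $n$ on the line, it competes with the
potential generated by one-way links. Such links are long, so cooling suppresses
them and heating restores them. Above $T=1$, the variance $(1+\beta)^{-n}$ of the
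potential per site overwhelms the density $2^{-n}$ of walls, and the tail
exponent is exponentially small in $n$. In higher dimensions, the one-way links
produce traps deeper than 2-cycles at every finite temperature.

Three questions remain. We have not determined whether $\beta_*<2$, that is,
whether a window of finite mean lifetime separates the two glassy phases at large
$n$. This depends on whether the single number $\psi_2(1)$ is less than $2$. We
have not found the smallest $n$ for which the high-temperature glass exists. For
$d\ge2$ we have obtained only an upper bound on the exponent.

\appendix

\section{Locality}
\label{app:loc}

It suffices to compare two segments with the same left end, the shorter of which
ends at $b\ge k+r$, and then to repeat the argument on the other side.

Watch each chain only on the sites $\le k+1$. This preserves ratios of the
stationary measure. The watched rates are $c_{ij}+\sum_{z>k+1}c_{iz}H(z,j)$,
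where $H(z,\cdot)$ is the law of the re-entry point from $z$. They can differ
between the two segments in at most $n$ rows.

Call the sites beyond $b-n$ \emph{far}. Paths that avoid far sites contribute
equally to $H$ in both segments, and the probability of reaching a far site is
also the same. Decompose the other paths at their last far site $y$, which
satisfies $y\le b$. Their contribution is a mixture of the laws $H_y$ of the
re-entry point for a walk from $y$ conditioned to visit no further far site.
These laws do not depend on the segment.

The conditioned walk has the landing property. Place at least $r/(2n)$
checkpoints, $n$ sites apart, between $b-2n$ and $k+1+n$, the last one at
$k+1+n$. Two conditioned walks can be coupled so that they land together on each
checkpoint with probability at least $1/(n+1)$. They fail to meet with
probability at most $e^{-n^2/4}$.

Let $H^*(j)$ be the largest conditional probability of re-entry at $j$, over
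starting points in $(k+1,k+1+n]$. The coupling gives
$|H_y(j)-H_{y'}(j)|\le e^{-n^2/4}H^*(j)$. The landing property at the maximizing
site gives $H_y(j)\ge H^*(j)/(n+1)$.

The watched rates of the two segments therefore agree within a factor
$1+(n+1)e^{-n^2/4}$. A spanning tree uses at most $n$ of the affected rates. So
$\ln(m_k/m_{k+1})$ changes by $O(n^2e^{-n^2/4})$, which is less than $e^{-n}/2$.

\section{Lower bound for the variance}
\label{app:var}

Let $0\le\beta<1$. We show that a very small displacement of one site can change
the potential by a definite amount.

Fix a site $i$, and put $j=i+\lceil n/2\rceil$, $j'=j-n-1$ and
$\mu=(x_j+x_{j'})/2$. As $x_i$ increases through $\mu$, the link $i\to j'$ is
replaced by $i\to j$. At that moment both have weight $c=e^{-\beta R}$, with
$R=(x_j-x_{j'})/2$. Let $u=i-4r$ and $v=i+4r$, and suppose that $I=[u,v]$ is a
segment.

\subsection{The jump}

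Give rate $tc$ to $i\to j$ and rate $(1-t)c$ to $i\to j'$, for $0\le t\le1$. The
inequalities (\ref{eq:mult}) are linear in the rates out of $i$, so they hold for
every $t$.

Let $\Phi(x)$ be the probability of hitting $v$ before $u$. For $x<x'$,
Eq.~(\ref{eq:mult}) gives $c_{xy}\le c_{x'y}$ when $y>x'$, and $c_{x'y}\le c_{xy}$
when $y<x$. Two walkers can thus be coupled so that their order is preserved.
Hence $\Phi$ is nondecreasing.

Let $h_v(x)$ and $h_u(x)$ be the probabilities that the first visit to
$\{u,i,v\}$ is at $v$ and at $u$. They do not depend on $t$. Put
\[
\alpha_v=\sum_xc_{ix}h_v(x),\qquad\alpha_u=\sum_xc_{ix}h_u(x),\qquad
f=\frac{h_v}{\alpha_v}-\frac{h_u}{\alpha_u}.
\]
Then $\Phi(i)=\alpha_v/(\alpha_u+\alpha_v)$, and $f$ is a positive multiple of
$\Phi-\Phi(i)$. So $f$ is nondecreasing and $f(i)=0$.

Let $M_v$ and $M_u$ be the maxima of $h_v/\alpha_v$ and $h_u/\alpha_u$ on
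$[j',j]$. Both are at least $1/n$, and by symmetry we may assume $M_v\ge M_u$. A
jump over $i$ lands in $[j',j]$. By the landing property,
$h_v/\alpha_v\le M_v\,n/(n+1)$ to the left of $i$, and
$h_u/\alpha_u\le M_u\,n/(n+1)$ to the right. So $M_v$ is attained to the right of
$i$, and $f\ge M_v/(n+1)$ at that point. Consequently
\begin{equation}
\frac{d}{dt}\ln\frac{\alpha_v}{\alpha_u}=c\,[f(j)-f(j')]\ge\frac{c}{n(n+1)}.
\end{equation}

Let $C_{uv}$ be the rate at which excursions from $u$ reach $v$, so that
$m_u/m_v=C_{vu}/C_{uv}$. It has the form $C_{uv}=C_0+C_1\Phi(i)$, with $C_0$ and
$C_1$ independent of $t$. The second term counts the crossings that visit $i$. By
the landing property, it is at least a fraction $1/(n+1)$ of the total. The same
holds for $C_{vu}$, with $1-\Phi(i)$ in place of $\Phi(i)$. Therefore
\[
-\,\frac{d}{dt}\ln\frac{m_u}{m_v}\ge\frac1{n+1}\,\frac{d}{dt}\ln\frac{\alpha_v}{\alpha_u}.
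\]
The switch thus changes $\ln(m_u/m_v)$ by at least $e^{-\beta R}/(2n^3)$.

\subsection{Its probability}

Put $R_0=nq/2$ and $\varepsilon=n^{-C_1}$, with $C_1$ large. The implied powers
of $n$ in the next two paragraphs do not depend on $C_1$.

The distances $x_j-x_i$ and $x_i-x_{j'}$ are independent gamma variables. By
Stirling's formula, each has density $\gtrsim e^{\beta R_0}q^{n/2}$ on
$[R_0-1,R_0]$. Hence
\begin{equation}
\label{eq:base}
P(0<x_i-\mu<\varepsilon,\ R_0-1\le R\le R_0)\gtrsim\varepsilon\,e^{2\beta R_0}q^n.
\end{equation}

Let $E_i$ be the part of this event on which three further conditions hold.
\begin{enumerate}
\item The site $x_i$ can be moved to $2\mu-x_i$ without meeting another site or
changing any other link. Each of the $O(n)$ other conditions (\ref{eq:link}) that
involve $x_i$ contains a gap outside $[j',j]$ with coefficient $\pm1$. So this
requirement fails with conditional probability $O(n\varepsilon)$.
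\item There is no wall in $I$. This fails with probability $\lesssim2^{-n}$.
\item Before and after the move, $\sum_{k\in I}\delta_k\le\varepsilon^{-2/3}e^{-\beta R_0}$.
By Eq.~(\ref{eq:delta}), this fails with probability
$\lesssim\varepsilon^{4/3}e^{2\beta R_0}q^n$.
\end{enumerate}
For $C_1$ large, $E_i$ keeps at least half of the probability in
Eq.~(\ref{eq:base}).

During the move, apart from the switch, each tree weight changes by a factor
$e^{O(n\varepsilon)}$. Write $m_u/M=1+X_u$, where $X_u$ is the relative weight of
the trees that contain a one-way link. Then $X_u$ also changes by a factor
$e^{O(n\varepsilon)}$, and $\ln(1+X_u)\le\sum_k\delta_k$. The same holds for $v$.
So the continuous change in $\ln(m_u/m_v)$ is
$O(n\varepsilon^{1/3}e^{-\beta R_0})$, which is much smaller than the jump.

By locality, if $I$ lies inside $B$, the change in $V_B$ differs from the change
in $\ln(m_u/m_v)$ by $O(re^{-n})$. On $E_i$ it is therefore at least
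$e^{-\beta R_0}/(4n^3)$ in absolute value.

Let $\iota_i$ exchange $E_i$ with its image under the move, and fix all other
configurations. This involution preserves the law of the gaps. For sites $20r$
apart, the $\iota_i$ commute and their effects on $V_B$ add. Applying each of them
independently with probability $1/2$ gives
\[
\av{V_B^2}\ge\frac14\sum_i\av{(V_B\circ\iota_i-V_B)^2}\gtrsim\ell\,q^n.
\]

\section{Exponential moments}
\label{app:exp}

Let $\beta\ge1$. Since $m_v\ge M$, it suffices to bound the moments of $m_u/M$,
uniformly over the root $u$ and over segments within distance $r$ of $B$.

Call a site $i$ \emph{right-dense} if it sends a one-way link of length less than
$w$ to the right. Let $\nu_i\ge1$ be its number of two-way neighbors on the
right. These neighbors precede all its one-way targets.

Delete the rightward one-way links of the right-dense sites, working from left to
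right. For $i\ne u$, the forest formula for hitting probabilities \cite{fw} gives
$m_u=F\sum_jc_{ij}h(j)$. Here $F$ is the total weight of the spanning forests
rooted at $\{i,u\}$, and $h(j)$ is the probability of hitting $u$ before $i$.
Neither depends on the links out of $i$.

Equation~(\ref{eq:land}) applies at each of the $\nu_i$ two-way neighbors, whose
rightward links are still intact. Averaging over these neighbors shows that the
deletion at $i$ divides $m_u$ by at most $1+n/\nu_i$. Treat the left-dense sites
in the same way, from right to left.

The remaining one-way links are longer than $w$. By Eq.~(\ref{eq:tree}), they
contribute a factor at most
\[
\prod_k\big[1+n^2e^{-\beta w/2}+n^2\one\{g_k>w/2\}\big].
\]
The $O(\ell)$ terms are independent and $\ln\ell=o(w)$, so every moment of this
product tends to $1$.

It remains to control the factors $1+n/\nu_i$. Split the sites into runs of
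$\lfloor n/2\rfloor$, and let $Q$ be the product of these factors over the
right-dense sites of one run. Runs separated by a bounded number of others give
independent $Q$'s. By H\"older's inequality, it is enough to show that
$\av{Q^p}\le1+e^{-n}$ for each fixed $p$.

We have $Q=1$ unless $n+1$ nearby sites lie in an interval of length $2w$. This
has probability at most $n^{-n/3}$. If at most $n/\ln n$ right-dense sites of the
run have $\nu_i<n/\ln^4n$, then $Q\le e^{O(n\ln\ln n)}$.

Otherwise, choose $J\ge\frac12\ln^3n$ such sites for which the intervals
$[x_i,x_j]$, with $j=i+\nu_i+1$, do not overlap. Let $i_0$ be the first site of
the run and put $z=x_{i_0+n+1}$. Since $j$ does not link to $i$,
\[
x_j-x_i>x_{i+n+1}-x_j\ge z-x_j.
\]
Each chosen interval therefore at least halves the distance to $z$. So the last
$n/3$ gaps before $z$ make up at most a fraction $2^{-J}$ of $z-x_{i_0}$. That
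fraction has a beta distribution, and the event has probability at most
$2^{n-Jn/3}$. Since $Q\le(n+1)^n$ always,
\[
\av{Q^p}\le1+n^{-n/3}e^{O(n\ln\ln n)}+(n+1)^{pn}\,2^{n-Jn/3}\le1+e^{-n}.
\]

\end{document}
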